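\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb, amsmath, enumerate}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Links of singularities and homotopy types]{Links of isolated singularities and homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite connected complex and $n\ge 2$. We prove that there is a normal
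isolated singularity of dimension $n$ whose link has an $(n-1)$-connected map to
$K\times\CC\PP^\infty$. The second factor can be replaced by a torus. As a consequence,
every finite connected complex of dimension $<n$ is a homotopy retract of such a link, and
the groups $\pi_2,\dots,\pi_{n-2}$ of the link can be any finitely generated abelian
groups. The connectivity $n-1$ is optimal. This extends to higher homotopy the
Kapovich--Koll\'ar theorem on fundamental groups of links. We also prove that every
$\QQ$-acyclic finite complex is a homotopy retract of the link of a rational isolated
singularity, and that weights prevent this for some simply connected complexes.
\end{abstract}

\maketitle

\section{Introduction}

Near an isolated singular point, a complex variety of dimension $n$ is a cone over a closed
manifold $L$ of dimension $2n-1$, the link of the point. Which homotopy types occur in this
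way is a basic question in the topology of singularities. For hypersurfaces, and more
generally for complete intersections, $L$ is $(n-2)$-connected (\cite{Mi}, \cite{Ha}).

For arbitrary singularities there are restrictions coming from Hodge theory. The rational
homotopy type of $L$ carries a mixed Hodge structure (\cite{DH}, \cite{Na}), and it follows
that the product of two rational classes of degrees $<n$ vanishes as soon as it has degree
$\ge n$ (\cite{DH}; see \cite{Su75} for surfaces). If the singularity is weighted
homogeneous, $L$ is a Sasakian manifold, and its Massey products of order at least four
vanish in all degrees (\cite{BFMT}).

In the opposite direction, Kapovich and Koll\'ar proved that every finitely presented group
is the fundamental group of the link of an isolated singularity of dimension three
(\cite{KK}). Koll\'ar then realized every finite connected complex, up to homotopy, as the
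dual complex of a resolution of a normal singularity, which can be taken to be rational if
the complex is $\QQ$-acyclic (\cite{Ko}).

These theorems control the fundamental group of the link and the combinatorics of a
resolution. They leave open the higher homotopy of the link itself (see the questions on the
topology of links at the end of \cite{Ko}).

We show here that, below the middle dimension and up to a direct factor, the homotopy type of
a link is arbitrary. Given a finite connected complex $K$, an integer $n\ge2$, and any
smooth connected projective variety $Y$ of large enough dimension, we construct a normal
isolated singularity of dimension $n$ whose link has an $(n-1)$-connected map to $K\times Y$
(th.~\ref{main}). In particular, every finite connected complex of dimension $<n$ is a
homotopy retract of such a link. By the vanishing of products recalled above, both
statements fail one degree higher. For $n=3$ and $Y$ a projective space we get a short new
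proof of the Kapovich--Koll\'ar theorem. We do not know whether the factor $Y$ can be
omitted.

Two ideas in the proof come from earlier work. Unions of linear spaces indexed by a
simplicial complex were used by Simpson to realize fundamental groups (\cite{Si}). Making a
projective variety contractible by perturbing its equations inside a negative bundle is the
method of \cite{KK} and \cite{Ko}. There the variety becomes an exceptional divisor, so it
has to be a local complete intersection. We give it large codimension instead. Then its
singularities are irrelevant, and the dimension is lowered afterwards by the local Lefschetz
theorem.

The contents of the sections are the following. In section 2 we fix the terminology and
recall how links behave under hyperplane sections. In section 3 we approximate $K\times Y$
by a closed algebraic subset of $Y$.

In section 4 we contract an arbitrary projective algebraic set to an isolated singular
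point, and compare it with the link of that point. The main theorem, its optimality and its
first consequences follow in section 5.

The last two sections concern rational and Cohen--Macaulay singularities. In section 6 we
show that they suffice to obtain all $\QQ$-acyclic finite complexes as retracts
(th.~\ref{acyclic}). In section 7 we use the weight grading of a model of the link to prove
that they do not suffice in general (th.~\ref{obstruction}).

\section{Links}

All varieties are defined over $\CC$ and carry their classical topology. Closed algebraic
subsets may be reducible.

\subsection{Connectivity}
We begin with some terminology.

\subsubsection{}
A map is {\it $k$-connected} if, for all base points, it induces bijections on $\pi_i$ for
$i<k$ and a surjection on $\pi_k$. Such a map is injective on cohomology in degrees $\le k$.
A space $K$ is a {\it homotopy retract} of $L$ if there are maps $K\to L\to K$ whose
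composite is homotopic to the identity.

A map from a complex of dimension $\le k$ lifts, up to homotopy, through any $k$-connected
map. So we have

\begin{lemma}\label{retract}
Let $L\to Z$ be a $k$-connected map. A complex of dimension $\le k$ which is a homotopy
retract of $Z$ is a homotopy retract of $L$.
\end{lemma}

\subsubsection{}\label{gluing}
We will also use the following gluing property (\cite{tD}, \S6.7). Let $Z=Z_1\cup Z_2$ and
$T=T_1\cup T_2$ be unions of subcomplexes, and $f:Z\to T$ a map with $f(Z_i)\subset T_i$. If
the maps $Z_i\to T_i$ and $Z_1\cap Z_2\to T_1\cap T_2$ are $k$-connected, then so is $f$.

\subsection{Hyperplane sections}
By an {\it isolated singularity} of dimension $d$ we mean a germ $(X,0)\subset(\CC^M,0)$ of
pure dimension $d$ such that $X\setminus 0$ is smooth. Its {\it link} $L(X)$ is the
intersection of $X$ with a small sphere centred at $0$. It is a deformation retract of the
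intersection of $X\setminus0$ with the corresponding ball, and it does not depend on the
embedding.

The next statement is Bertini's theorem together with the local Lefschetz theorem
(\cite{Ha}; see also \cite{GM}, part II, \S1.3).

\begin{theorem}\label{lefschetz}
Let $(X,0)\subset(\CC^M,0)$ be an isolated singularity of dimension $d\ge3$, and $H$ a
general hyperplane through $0$. Then $(X\cap H,0)$ is an isolated singularity of dimension
$d-1$, and the inclusion $L(X\cap H)\to L(X)$ is $(d-2)$-connected.
\end{theorem}

\begin{corollary}\label{cut}
Let $(X,0)$ be an isolated singularity of dimension $d$ with connected link, and let
$2\le n<d$. There exist a normal isolated singularity $(X',0)$ of dimension $n$ and an
$(n-1)$-connected map $L(X')\to L(X)$. If $X$ is Cohen--Macaulay, $X'$ can be taken to be
Cohen--Macaulay and smoothable.
\end{corollary}

\begin{proof}
Cutting successively by general hyperplanes, we get isolated singularities
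$X=X_d\supset X_{d-1}\supset\dots\supset X_n$. The inclusion $L(X_j)\to L(X_{j+1})$ is
$(j-1)$-connected, so $L(X_n)\to L(X)$ is $(n-1)$-connected. In particular $L(X_n)$ is
connected. Hence the normalization $X'$ of $(X_n)_{\mathrm{red}}$ has only one point over
$0$. It is isomorphic to $X_n$ away from that point, so it has the same link.

If $X$ is Cohen--Macaulay, so is every $X_j$, and $X_n$ is already normal by Serre's
criterion. The linear form which defines $X_n$ in $X_{n+1}$ is a smoothing of $X_n$.
\end{proof}

\section{Projective models of finite complexes}

In this section $K$ is a finite simplicial complex with set of vertices $V$, and $n\ge2$ is
an integer. We identify $K$ with a subpolyhedron of the standard simplex
$\Delta\subset\mathbb R^V$.

\subsection{The construction}\label{construction}
Let $Y$ be a smooth connected projective variety of dimension $N\ge n\cdot\#V-1$. Choose
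general sections $s_0,\dots,s_N$ of a very ample line bundle on $Y$. Their divisors are
smooth and meet transversally, so they have no common point. Choose also a partition
$$
\{0,\dots,N\}=\bigsqcup_{v\in V}J_v,\qquad \#J_v\ge n .
$$
We define a continuous map $\mu:Y\to\Delta$ by
$$
\mu=\Bigl(\ \sum_{j\in J_v}|s_j|^2\Big/\sum_{j=0}^N|s_j|^2\ \Bigr)_{v\in V}.
$$
If $\sigma$ is a closed face of $\Delta$, then $Y_\sigma=\mu^{-1}(\sigma)$ is the common zero
set of the $s_j$ with $j\in J_v$ and $v\notin\sigma$. Therefore
$$
Y_K=\mu^{-1}(K)=\bigcup_{\sigma\subset K}Y_\sigma
$$
is a closed algebraic subset of $Y$.

\subsection{The homotopy type}
The map $\mu$ and the inclusion in $Y$ determine $Y_K$ in low degrees.

\begin{proposition}\label{model}
The map $Y_K\to K\times Y$ given by $y\mapsto(\mu(y),y)$ is $(n-1)$-connected.
\end{proposition}

\begin{proof}
We prove this for all subcomplexes $K$ of $\Delta$, by induction on the number of simplices.
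There is nothing to prove if $K$ is empty.

Suppose that $K$ is a closed simplex $\sigma$. Then $Y_\sigma$ is obtained from $Y$ by taking
successive smooth hyperplane sections, and
$$
\dim Y_\sigma=\sum_{v\in\sigma}\#J_v-1\ge n-1 .
$$
By the Lefschetz hyperplane theorem, $Y_\sigma\to Y$ is $(n-1)$-connected. As $\sigma$ is
contractible, this is the assertion.

Otherwise, let $\sigma$ be a maximal closed simplex of $K$, and let $K'$ be obtained from $K$
by deleting the interior of $\sigma$. The complexes $K'$, $\sigma$ and
$K'\cap\sigma=\partial\sigma$ have fewer simplices than $K$, and
$$
Y_K=Y_{K'}\cup Y_\sigma,\qquad Y_{K'}\cap Y_\sigma=Y_{\partial\sigma}.
$$
These algebraic sets are subcomplexes of a triangulation of $Y$, so the result follows from
the induction hypothesis and \ref{gluing}.
\end{proof}

\section{Small contractions}

In this section $Y$ is a smooth connected projective variety, and $Z\subset Y$ is a non-empty
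connected closed algebraic subset. No condition is imposed on the singularities of $Z$.

\subsection{An affine bundle with exceptional set $Z$}

\subsubsection{}\label{data}
Choose a vector bundle $F$ on $Y$ and a section $f$ of $F$ whose zero set is $Z$. For
instance, $F$ can be a sum of very ample line bundles. Choose a very ample line bundle $A$
such that $F\otimes A$ is generated by global sections. For every large enough $r$ there is
then a surjective morphism of vector bundles
$$
g:(A^{-1})^{\oplus r}\lra F .
$$
We put $c=r-\mathrm{rk}\,F$ and assume that $c\ge1$. Let $\EE$ be the total space of
$(A^{-1})^{\oplus r}$, with projection $q:\EE\to Y$, and identify $Y$ with the zero section.
Define
$$
\widetilde X=\{e\in\EE\ ;\ g(e)=f(q(e))\}.
$$

\subsubsection{}
Let $W=H^0(Y,A)^*$. Then $Y$ is embedded in the space of lines of $W$, and $\EE$ is the closed
subvariety of $Y\times W^r$ formed by the $(y,w_1,\dots,w_r)$ such that every $w_j$ lies on
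the line $y$. The projection $p:\EE\to W^r$ is proper, and $p^{-1}(0)=Y$. A non-zero $w_j$
determines $y$, so $p$ restricts to a closed embedding $\EE\setminus Y\to W^r\setminus0$. We
put
$$
X=p(\widetilde X),
$$
which is a closed subvariety of $W^r$.

\begin{proposition}\label{contraction}
With the above notations,
\begin{enumerate}
\item $\widetilde X$ is smooth and connected, of dimension $\dim Y+c$.
\item The fibre of $p:\widetilde X\to X$ over $0$ is $Z$, and $p$ induces an isomorphism
$\widetilde X\setminus Z\cong X\setminus0$. In particular, $(X,0)$ is an isolated
singularity.
\item There is a $(2c-1)$-connected map $L(X)\to Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $g$ is surjective, $\widetilde X\to Y$ is a torsor under the vector bundle $\ker g$,
which has rank $c$. This gives (1). A point $y$ of the zero section lies in $\widetilde X$
if, and only if, $f(y)=0$. This gives (2).

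The function $\|p\|^2$ is proper and semialgebraic on $\widetilde X$, and its zero set is
$Z$. For small $\varepsilon>0$, the set
$$
T=\{e\in\widetilde X\ ;\ \|p(e)\|\le\varepsilon\}
$$
is therefore a compact manifold with boundary, and $Z\to T$ is a homotopy equivalence
(\cite{Du}). By (2), $T\setminus Z$ is the intersection of $X\setminus0$ with the ball of
radius $\varepsilon$, so $L(X)\to T\setminus Z$ is a homotopy equivalence too. Finally, $Z$
is a subpolyhedron of the interior of $T$ of real codimension at least $2c$. By general
position, $T\setminus Z\to T$ is $(2c-1)$-connected, and (3) follows.
\end{proof}

\subsection{Projective homotopy types are types of links}
The integer $c$ is at our disposal, so we obtain

\begin{theorem}\label{projective}
Let $Z$ be a non-empty connected closed algebraic subset of a projective space, and $n\ge2$.
There exist a normal isolated singularity $(X,0)$ of dimension $n$ and an $(n-1)$-connected
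map $L(X)\to Z$.
\end{theorem}

\begin{proof}
Apply prop.~\ref{contraction} with $c>n$. We get an isolated singularity of dimension $>n$
whose link has an $(n-1)$-connected map to $Z$, and so is connected. Now apply
cor.~\ref{cut}.
\end{proof}

\section{Universality of links}

\subsection{The main theorem}
From prop.~\ref{model} and th.~\ref{projective}, applied to $Z=Y_K$, we deduce

\begin{theorem}\label{main}
Let $K$ be a finite connected simplicial complex with $m$ vertices, let $n\ge2$, and let $Y$
be a smooth connected projective variety of dimension at least $nm-1$. There exist a normal
isolated singularity $(X,0)$ of dimension $n$ and an $(n-1)$-connected map
$$
L(X)\lra K\times Y .
$$
\end{theorem}

Taking for $Y$ a projective space $\PP^N$, whose inclusion in $\CC\PP^\infty$ is
$(2N+1)$-connected, we get an $(n-1)$-connected map $L(X)\to K\times\CC\PP^\infty$. A finite
CW complex is homotopy equivalent to a finite simplicial complex of the same dimension, so
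lemma \ref{retract} gives

\begin{corollary}\label{retracts}
Let $n\ge2$. Every finite connected complex of dimension $\le n-1$ is a homotopy retract of
the link of a normal isolated singularity of dimension $n$.
\end{corollary}

\subsection{Optimality}
Neither of the two bounds can be improved.

\begin{proposition}
Let $n\ge2$ and $K=S^1\times S^{n-1}$. If $L$ is the link of an isolated singularity of
dimension $n$, every map $L\to K$ is zero on $H^n(\ \,;\QQ)$. Hence $K$ is not a homotopy
retract of $L$, and there is no $n$-connected map from $L$ to a product $K\times Y$.
\end{proposition}

\begin{proof}
By \cite{DH}, the product $H^i(L;\QQ)\otimes H^j(L;\QQ)\to H^{i+j}(L;\QQ)$ is zero whenever
$i,j<n\le i+j$. The generator of $H^n(K;\QQ)$ is a product of classes of degrees $1$ and
$n-1$.
\end{proof}

\subsection{Applications}
With $Y=\PP^N$, the groups $\pi_i(L(X))$ and $\pi_i(K)$ agree for $i\le n-2$, except for a
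summand $\ZZ$ in $\pi_2$. For $n=3$ this is the theorem of \cite{KK}. Another choice of $Y$
moves the discrepancy to the fundamental group.

\begin{corollary}
Let $K$ be a simply connected finite complex and $n\ge3$. There is a normal isolated
singularity of dimension $n$ whose link has a free abelian fundamental group and a universal
cover with an $(n-1)$-connected map to $K$.

In particular, any finitely generated abelian groups $G_2,\dots,G_{n-2}$ are the homotopy
groups $\pi_2,\dots,\pi_{n-2}$ of the link of a normal isolated singularity of dimension $n$.
\end{corollary}

\begin{proof}
Take for $Y$ an abelian variety in th.~\ref{main}, and pass to universal covers. For the last
assertion, take for $K$ the $n$-skeleton of a CW complex of finite type which is homotopy
equivalent to $\prod_iK(G_i,i)$.
\end{proof}

\begin{example}
Before the hyperplane sections are taken, the singularities are completely explicit. Take
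$Y=\PP^N$ in \ref{construction}, with $s_j=x_j$. Then $Y_K$ is defined by the monomials
$f_1,\dots,f_t$ of the form $\prod_{v\in S}x_{j_v}$, where $S\subset V$ is a minimal non-face
of $K$ and $j_v\in J_v$. Assume that $t\ge1$, and put $d_i=\deg f_i$. Then $X$ is the set of
tensors $x\otimes y$, with $x\in\CC^{N+1}\setminus0$ and $y=(y_{ij})\in\CC^{t(N+1)}$, such
that
$$
f_i(x)=\sum_{j=0}^N y_{ij}\,x_j^{d_i+1},\qquad 1\le i\le t .
$$
Here $c=tN$, so $L(X)\to K\times\PP^N$ is $(n-1)$-connected. With $n=3$ and $K$ a
triangulated presentation complex, these are equations for an isolated singularity whose link
has a given fundamental group.
\end{example}

\section{Rational singularities}

In this section we compute the coherent cohomology of $\widetilde X$ when $Z$ is a divisor.
We then apply the result to unions of toric divisors.

\subsection{Contraction of a divisor}
Let $Y$ be a smooth connected projective variety and $Z\subset Y$ a non-empty connected
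reduced divisor. In \ref{data}, take $F=\OO_Y(Z)$ with its canonical section $f$. By Serre
vanishing we can choose $A$ so that, in addition,
$$
H^i(Y,A^l)=H^i(Y,A^l(-Z))=0\qquad\text{for all } i,l\ge1 .
$$

\begin{proposition}\label{coherent}
With these choices, $H^i(\widetilde X,\OO_{\widetilde X})\cong H^i(Z,\OO_Z)$ for $i\ge1$. If
these groups vanish, the normalization of $(X,0)$ is a rational singularity.
\end{proposition}

\begin{proof}
Put $\mathcal S=q_*\OO_\EE=\mathrm{Sym}(A^{\oplus r})$, and let $\mathcal S_+$ be its part of
positive degree. The morphism $q$ is affine, and $q_*\OO_{\widetilde X}$ is the cokernel of
the injective map
$$
f-g:\mathcal S(-Z)\lra\mathcal S .
$$
Here $f$ preserves the degree and $g$ raises it by one. So this map sends $\mathcal S_+(-Z)$
into $\mathcal S_+$, and it induces $f:\OO_Y(-Z)\to\OO_Y$ on the quotients. Since $f$ is
injective, the snake lemma gives an exact sequence
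$$
0\lra\mathcal J\lra q_*\OO_{\widetilde X}\lra\OO_Z\lra0 ,
$$
where $\mathcal J$ is the cokernel of the injection $\mathcal S_+(-Z)\to\mathcal S_+$. By the
choice of $A$, these last two sheaves have no higher cohomology. Hence neither does
$\mathcal J$, and the first assertion follows.

The normalization $X^\nu$ of $X$ is affine, and $\widetilde X\to X^\nu$ is a resolution of
singularities. Its higher direct images of $\OO_{\widetilde X}$ are the sheaves associated to
the modules $H^i(\widetilde X,\OO_{\widetilde X})$. This gives the second assertion.
\end{proof}

\subsection{Acyclic complexes}
The sets $Y_K$ of section 3 are not divisors. For statements about retracts they can be
replaced by the following ones.

\begin{lemma}\label{toric}
Let $K$ be a finite connected simplicial complex. There is a connected reduced divisor $Z$ in
a smooth projective toric variety such that $K$ is a homotopy retract of $Z$, and
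$H^i(Z,\OO_Z)\cong H^i(K;\CC)$ for all $i$.
\end{lemma}

\begin{proof}
Let $V'$ be a finite set which strictly contains the set of vertices of $K$. Let $\Pi$ be the
permutohedron on $V'$, and $Y$ its toric variety, which is smooth and projective. The facets
$\Pi_S$ of $\Pi$, and the invariant divisors $D_S$ of $Y$, are indexed by the non-empty proper
subsets $S$ of $V'$. A family of them has non-empty intersection if, and only if, the indices
form a chain. Put
$$
Z=\bigcup_{S\in K}D_S,\qquad \Pi_K=\bigcup_{S\in K}\Pi_S .
$$
The nerve of each of these two coverings is the barycentric subdivision of $K$. The non-empty
intersections of facets are convex, so $\Pi_K\simeq K$.

The absolute value retracts $Y$ onto its non-negative part and preserves every $D_S$. The
moment map identifies the non-negative part of $Y$ with $\Pi$, and that of $D_S$ with $\Pi_S$
(\cite{Fu}, \S\S4.1--4.2). Thus $\Pi_K$ is a retract of $Z$.

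Finally, $Z$ has simple normal crossings, and every non-empty intersection of the $D_S$ is a
connected smooth projective toric variety. The structure sheaf of such a variety has no
higher cohomology. So the Mayer--Vietoris resolution of $\OO_Z$ identifies $H^*(Z,\OO_Z)$
with the cohomology of the nerve.
\end{proof}

\begin{theorem}\label{acyclic}
Let $K$ be a finite connected complex such that $H^i(K;\QQ)=0$ for $i>0$.
\begin{enumerate}
\item For every large enough $d$, $K$ is a homotopy retract of the link of a rational
isolated singularity of dimension $d$.
\item For every $n\ge2$ with $n>\dim K$, $K$ is a homotopy retract of the link of a normal,
Cohen--Macaulay and smoothable isolated singularity of dimension $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $K$ is simplicial. Take $Z\subset Y$ as in lemma \ref{toric}. By
prop.~\ref{contraction} and prop.~\ref{coherent}, for every large $c$ there is a rational
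isolated singularity of dimension $\dim Y+c$ whose link has a $(2c-1)$-connected map to $Z$.
So (1) follows from lemma \ref{retract}. Rational singularities are Cohen--Macaulay
(\cite{KM}, th.~5.10), so (2) follows from cor.~\ref{cut} and the same lemma.
\end{proof}

\section{Weights obstruct universality}

In this section we show that the hypothesis on $K$ in th.~\ref{acyclic} cannot be dropped.
We write cdga for commutative differential graded algebra, and refer to \cite{Su77} for
Sullivan algebras.

\subsection{Weights on a link}\label{weights}
Let $(X,0)$ be a normal isolated singularity of dimension $n$ with link $L$. Let
$\pi:X'\to X$ be a resolution, isomorphic over $X\setminus0$, such that $E=\pi^{-1}(0)$ is a
simple normal crossing divisor. We will use the following known facts.
\begin{enumerate}
\item The cdga of complex forms on $L$ is quasi-isomorphic to a cdga $B=\bigoplus_wB_w$, where
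the $B_w$ are subcomplexes, $B_wB_{w'}\subset B_{w+w'}$, and
$H^i(B_w)\cong\Gr^W_wH^i(L;\CC)$. Indeed, it belongs to a multiplicative mixed Hodge diagram
(\cite{DH}, \cite{Na}), so it is quasi-isomorphic to the first term of the weight spectral
sequence (\cite{Mo}, \cite{CG}).
\item For $i<n$, the mixed Hodge structure $H^i(L)$ is a quotient of $H^i(E)$. For $i\ge n$,
its weights are $>i$ (\cite{St}, \cite{DH}).
\item The map $(R^i\pi_*\OO_{X'})_0\to H^i(E,\OO_E)=\Gr^0_FH^i(E;\CC)$ is surjective
(\cite{St}).
\item If $X$ is Cohen--Macaulay, then $R^i\pi_*\OO_{X'}=0$ for $1\le i\le n-2$. This is a
standard consequence of Grauert--Riemenschneider vanishing (see \cite{St}, \cite{Ko}).
\end{enumerate}

The weight zero part of $H^i(E)$ has type $(0,0)$. So (2), (3) and (4) give

\begin{lemma}\label{nozero}
We have $\Gr^W_0H^i(L;\CC)=0$ if $X$ is rational and $i\ge1$, and also if $X$ is
Cohen--Macaulay and $1\le i\le n-2$.
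\end{lemma}

\subsection{A class of weight zero}
We now construct a class whose image has weight zero in every cdga with a grading as in
\ref{weights}(1). As in the rigid algebras of Arkowitz and Lupton (\cite{AL}), the point is
to tie a Massey product to ordinary products.

\subsubsection{}
Let $\mathcal V$ be the set formed by six variables $a,b,c,e_1,e_2,e_3$ of degree $2$ and
three variables $u,v,w$ of degree $3$. Let $D_0$ be the free cdga over $\QQ$ on the cocycles
$x\in\mathcal V$ and four more generators $y,y',z,z'$, with
$$
dy=ab,\qquad dy'=ac,\qquad dz=cu,\qquad dz'=bu .
$$
It is multigraded by $\mathbb N^{\mathcal V}$, each of these four generators having the
multidegree of its differential. We write multidegrees as monomials. Consider the cocycles of
degree $8$
$$
\tau=(cy-by')u
$$
and
$$
\Phi=\tau+e_1uv+e_2vw+e_3wu+a^4+b^4+c^4+e_1^4+e_2^4+e_3^4 .
$$
The ten summands of $\Phi$ have distinct multidegrees $m$. We denote them by $\Phi_m$, and we
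write $m(x)$ for the exponent of $x$ in $m$.

For $x\in\mathcal V$ we define cocycles $\Phi_{m,x}$. If $\Phi_m$ is a monomial, $\Phi_{m,x}$
is its right partial derivative with respect to $x$. For $\Phi_m=\tau$ we take
$$
\tau_a=bz-cz',\qquad\tau_b=az-y'u,\qquad\tau_c=yu-az',\qquad\tau_u=cy-by',
$$
and $\tau_x=0$ for the other variables. From $d(yz)=abz-cyu$ and $d(y'z')=acz'-by'u$ we see
that, in all cases,
\begin{equation}\label{euler}
\Phi_{m,x}\,x\ \text{ is cohomologous to }\ m(x)\,\Phi_m .
\end{equation}
Put $\Phi_x=\sum_m\Phi_{m,x}$. Let $D$ be the Sullivan algebra obtained from $D_0$ by adding,
for each $x\in\mathcal V$, a generator $x^*$ with $dx^*=\Phi_x$. It has finitely many
generators, all of degree $\ge2$.

\begin{proposition}\label{rigid}
The cocycle $\Phi$ has the following properties.
\begin{enumerate}
\item Its class in $H^8(D)$ is not zero.
\item Let $B=\bigoplus_kB_k$ be a cdga with a multiplicative decomposition into subcomplexes,
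and $\varphi:D\to B$ a morphism. Then the class of $\varphi(\Phi)$ lies in $H^8(B_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
No $\Phi_m$ is a coboundary in $D_0$. For the nine monomials, this is because they are not
divisible by $ab$, $ac$, $cu$ or $bu$. For $\tau$, it is because the elements of degree $7$
and multidegree $abcu$ are spanned by $yz$ and $y'z'$, whose differentials were given above.
So there is a linear form $\ell$ on $D_0^8$ which vanishes on coboundaries and in all
multidegrees other than our ten, and which takes the values
$$
\begin{array}{c|cccccccccc}
\Phi_m&\tau&e_1uv&e_2vw&e_3wu&a^4&b^4&c^4&e_1^4&e_2^4&e_3^4\\ \hline
\ell(\Phi_m)&8&-4&4&-4&-2&-2&-2&1&-1&1
\end{array}
$$
From the table,
$$
\ell(\Phi)=-1,\qquad\sum_m m(x)\,\ell(\Phi_m)=0\quad\text{for all }x\in\mathcal V .
$$

We claim that $\ell(\Phi_xh)=0$ for every $x\in\mathcal V$ and every monomial $h$ in the
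generators of $D_0$ with $\deg h=\deg x$. If $\ell(\Phi_{m,x}h)\ne0$, then $m/x$ divides one
of the ten multidegrees. By inspection this one can only be $m$. So $h$ has multidegree $x$,
that is, $h=x$. In that case $\ell(\Phi_xx)=\sum_mm(x)\ell(\Phi_m)=0$ by (\ref{euler}), which
proves the claim.

Thus $\Phi$ is not a coboundary in the quotient of $D_0$ by the ideal generated by the
$\Phi_x$. Sending every $x^*$ to $0$ defines a morphism from $D$ to this quotient, and (1)
follows.

For (2), let $\theta$ be the derivation of $B$ which is multiplication by $k$ on $B_k$. It
has degree $0$ and commutes with $d$. For $h\in D$ we write $h$ in place of $\varphi(h)$, and
$\dot h=\theta\varphi(h)$. We have
\begin{align*}
\dot\tau&=\dot c\,yu-\dot b\,y'u+(cy-by')\dot u+\dot y\,cu-\dot y'\,bu,\\
d(\dot yz)&=(\dot ab+a\dot b)z-\dot y\,cu,\\
d(\dot y'z')&=(\dot ac+a\dot c)z'-\dot y'\,bu .
\end{align*}
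Hence
$$
\dot\tau+d(\dot yz-\dot y'z')=\tau_a\dot a+\tau_b\dot b+\tau_c\dot c+\tau_u\dot u .
$$
Applying the Leibniz rule to the other summands, we find that $\dot\Phi$ is cohomologous to
$$
\sum_{x\in\mathcal V}\Phi_x\dot x=d\Bigl(\sum_{x\in\mathcal V}x^*\dot x\Bigr).
$$
So $\theta$ kills the class of $\varphi(\Phi)$, which means that this class lies in
$H^8(B_0)$.
\end{proof}

\subsection{The obstruction}
By \cite{Su77}, $D$ is a rational model of a simply connected CW complex of finite type. Let
$K_0$ be its $8$-skeleton. It is a simply connected finite complex, and $\Phi$ defines a
non-zero class $\omega\in H^8(K_0;\QQ)$.

\begin{theorem}\label{obstruction}
Let $(X,0)$ be a normal isolated singularity which is either rational, or Cohen--Macaulay of
dimension $\ge10$. Then $\psi^*\omega=0$ for every map $\psi:L(X)\to K_0$. In particular,
$K_0$ is not a homotopy retract of $L(X)$.
\end{theorem}

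\begin{proof}
Let $B$ be the model of $L(X)$ given by \ref{weights}(1). Since $D$ is a Sullivan algebra,
$\psi$ gives a morphism $\varphi:D\to B$ such that $\varphi(\Phi)$ represents $\psi^*\omega$.
By prop.~\ref{rigid}, this class lies in $H^8(B_0)\cong\Gr_0^WH^8(L(X);\CC)$, which is zero
by lemma \ref{nozero}.
\end{proof}

On the other hand, by cor.~\ref{retracts}, $K_0$ is a homotopy retract of the link of a normal
isolated singularity of each dimension $n\ge9$.

There remains the question of whether the factor $Y$ can be removed from th.~\ref{main}, that
is, whether every finite connected complex receives an $(n-1)$-connected map from the link of
an isolated singularity of dimension $n$. For $n\le3$ it does, as one sees by taking $Y=\PP^N$
and projecting to $K$. For $n\ge4$ our construction cannot decide this. The set $Z$ of
th.~\ref{projective} is projective, so, unless it is a point, its hyperplane class is not
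zero in $H^2(L(X);\QQ)$.

\end{document}
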